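\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cy}{Cy}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Net}{Net}
\DeclareMathOperator{\Sunn}{Sun}
\newcommand{\Ro}{\mathbb R}
\newcommand{\Qo}{\mathbb Q}
\newcommand{\Zo}{\mathbb Z}
\newcommand{\Zt}{{\mathbb Z_2}}
\newcommand{\pp}{\mathfrak p}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{que}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{con}[prop]{Construction}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{Diagonalization algorithms and the Cauchy--Schwarz inequality}
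\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayzenberg and Sorokin proved that a sparseness type of Hermitian (or real symmetric) matrices admits an asymptotic diagonalization algorithm exactly when it is a Hessenberg type up to relabelling. Their proof depends on large homological computations. We give a short proof which needs no computer. All of Roberts' forbidden graphs are excluded by one inequality, namely the Cauchy--Schwarz inequality for the degrees of generators of a free module.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

This paper is concerned with the following question.

\begin{que}
Why are the staircase shapes the only sparseness types within which a QR-type algorithm can work?
\end{que}

Let $\Gamma$ be a simple graph, not necessarily connected, with the vertex set $[n]=\{1,\ldots,n\}$ and the edge set $E$. Denote by $M_\Gamma$ the vector space of Hermitian matrices $A=(a_{ij})$ such that $a_{ij}=0$ whenever $i\neq j$ and $\{i,j\}\notin E$. For a set $\lambda=\{\lambda_1,\ldots,\lambda_n\}$ of $n$ distinct real numbers, let $M_{\Gamma,\lambda}\subset M_\Gamma$ consist of the matrices with spectrum $\lambda$. We call $\lambda$ \emph{generic} if it is a regular value of the map which sends a matrix of $M_\Gamma$ to its spectrum. For such $\lambda$ the space $M_{\Gamma,\lambda}$ is a smooth closed manifold. It contains $n!$ diagonal matrices. We fix an arbitrary generic $\lambda$.

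\begin{defin}[\cite{AS}]\label{defDiag}
The graph $\Gamma$ has \emph{diagonalizable type} if $M_{\Gamma,\lambda}$ carries a Morse--Smale flow whose periodic trajectories are precisely the diagonal matrices.
\end{defin}

A \emph{Hessenberg function} is a nondecreasing map $h\colon[n]\to[n]$ with $h(i)\geqslant i$. Its graph $\Gamma(h)$ has the edges $\{i,j\}$ with $i<j\leqslant h(i)$, so that $M_{\Gamma(h)}$ consists of staircase matrices. The graphs isomorphic to some $\Gamma(h)$ are exactly the \emph{indifference graphs}, that is, the intersection graphs of unit intervals on a line~\cite{Roberts,Mertz}.

\begin{thm}[Ayzenberg--Sorokin~\cite{AS}]\label{thmMain}
A graph has diagonalizable type if and only if it is isomorphic to $\Gamma(h)$ for a Hessenberg function $h$.
\end{thm}

The difficult part is ``only if''. In~\cite{AS} it is reduced to four kinds of graphs: the cycles, the claw, the net, and the sun. The first two are handled by separate studies of the corresponding manifolds~\cite{AyzPeriodic,ABArrow}, or by the topology of graphicahedra~\cite{ABCluster}. The last two are handled by computer, either through the homology of large posets (about 80\,Gb of memory) or through Betti numbers obtained from GKM theory and the Atiyah--Bredon--Franz--Puppe sequence. We know of no other proof for the net and the sun.

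The proof given here treats all four kinds at once. It has the following steps.
\begin{enumerate}
\item A diagonalizing flow makes the torus action on $M_{\Gamma,\lambda}$ equivariantly formal. This property passes to induced subgraphs, and it implies that the GKM module of the graph is free over a polynomial ring. This step follows~\cite{AS}, and we include its proof.
\item Every irreducible representation $V$ of the symmetric group $\Sigma_n$ gives a direct summand of the GKM module of rank $r=\dim V$. The summand must be free as well. Let $d_1,\ldots,d_r$ be the degrees of its generators.
\item The sums $\sum d_i$ and $\sum d_i^2$ are found by counting edges, pairs of disjoint edges, and triangles in the graph.
\item For each forbidden graph, a representation with a two-row Young diagram gives $(\sum d_i)^2>r\sum d_i^2$, which is impossible. For the net this reads $144>140$, and for the sun $324>320$.
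\end{enumerate}

Several ingredients of steps 2 and 3 have a history. The symmetry behind step~2 is a version of Tymoczko's action~\cite{Tym}, which Masuda and Sato~\cite{MS} studied for staircase matrices. Lesnevich~\cite{Les} considered the GKM rings of arbitrary graphs as rings of splines, and observed a failure of freeness for the claw. For $V=\Qo^n$ our module consists of the logarithmic derivations of the graphic arrangement. In that case step~3 amounts to two coefficients in Terao's factorization theorem, and non-freeness for the cycles is classical, see~\cite{OT}. Localization in codimension two is a familiar way to find the leading terms of a Hilbert series in spline theory, see~\cite{McS}. What we add is the count for other representations, and the observation that it excludes every forbidden graph.

Section~\ref{secSteps} lists the classical results we use and derives Theorem~\ref{thmMain} from two lemmata. Section~\ref{secModule} contains the proof of the first lemma and the main inequality. The second lemma is proved in Section~\ref{secFour}. In Section~\ref{secReal} we deduce the theorem for real symmetric matrices.

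\section{Classical tools and the scheme of the proof}\label{secSteps}

Until Section~\ref{secReal}, cohomology has coefficients in $\Qo$. We write $\beta(X)=\dim H^*(X)$ for the total Betti number.

\begin{prop}[{\cite[Ch.~IV]{Hsiang}, \cite[Lem.~2.3]{ChSk}}]\label{propTorus}
Let a compact torus $T$ act smoothly on a closed manifold $X$. Then $\beta(X^T)\leqslant\beta(X)$. If equality holds, the action is called \emph{equivariantly formal}, and it has the following properties.
\begin{enumerate}
\item $H^*_T(X)\cong H^*(X)\otimes H^*(BT)$ as a graded $H^*(BT)$-module.
\item The restriction $H^*_T(X)\to H^*_T(X^T)$ is injective. Its image coincides with the image of $H^*_T(X_1)$, where $X_1$ is the union of the orbits of dimension at most one.
\end{enumerate}
\end{prop}

\begin{prop}[Smale~\cite{SmaleIneq,SmaleGrad}]\label{propSmale}
Let $X$ be a closed manifold. The gradient flow of a Morse function on $X$ is Morse--Smale for a suitable Riemannian metric. If a Morse--Smale flow on $X$ has $N$ stationary points and no other periodic trajectories, then the total Betti number of $X$ over any field is at most $N$.
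\end{prop}

\begin{prop}[Roberts~\cite{Roberts}]\label{propRoberts}
Indifference graphs are exactly the graphs with no induced subgraph from the following list of \emph{forbidden graphs}:
\begin{enumerate}
\item the cycles $\Cy_n$ with $n\geqslant4$;
\item the claw $\St_3$, formed by three edges with a common vertex;
\item the net $\Net$, a triangle with a pendant edge attached to each vertex;
\item the sun $\Sunn$, a triangle with a further triangle attached along each side.
\end{enumerate}
\end{prop}

The torus $T=T^n$ of diagonal unitary matrices acts on $M_{\Gamma,\lambda}$ by conjugation, $a_{ij}\mapsto z_iz_j^{-1}a_{ij}$. Its fixed points are the diagonal matrices. Hence $\beta(M_{\Gamma,\lambda})\geqslant n!$, with equality exactly for equivariantly formal actions.

The easy half of Theorem~\ref{thmMain} rests on a known property of the Toda flow~\cite{dMP,ABHess}, whose proof we recall.

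\begin{prop}\label{propToda}
The function $f(A)=\sum_i i\,a_{ii}$ is a Morse function on $M_{\Gamma(h),\lambda}$, and its critical points are the diagonal matrices.
\end{prop}

\begin{proof}
Let $L$ be the strictly lower triangular part of $A\in M_{\Gamma(h),\lambda}$, and put $P=L-L^*$. The matrix $U=A-P$ is upper triangular. The condition ``$x_{ji}=0$ for all $j>h(i)$'' on a matrix $(x_{ji})$ is preserved under multiplication by $U$ on either side. Therefore the Hermitian matrix $[A,P]=[U,A]$ lies in $M_{\Gamma(h)}$. It is tangent to the unitary conjugacy class of $A$, and hence to the regular level set $M_{\Gamma(h),\lambda}$. The derivative of $f$ along it equals $2\sum_{i<j}(i-j)|a_{ij}|^2$, so every critical point is diagonal.

Near a diagonal matrix $\diag(\mu_1,\ldots,\mu_n)$, the entries $a=(a_{ij})_{i<j\leqslant h(i)}$ are local coordinates, by the implicit function theorem. The second order perturbation formula for simple eigenvalues gives $a_{ii}=\mu_i-\sum_{j\neq i}|a_{ij}|^2/(\mu_i-\mu_j)+O(|a|^3)$. Thus
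\begin{equation}\label{eqHessian}
f=\mathrm{const}-\sum_{i<j\leqslant h(i)}\frac{i-j}{\mu_i-\mu_j}\,|a_{ij}|^2+O(|a|^3),
\end{equation}
and the point is critical and nondegenerate.
\end{proof}

The other half follows from the next two lemmata. They only require that the spectrum is simple and $M_{\Gamma,\lambda}$ is a smooth submanifold of $M_\Gamma$.

\begin{lem}\label{lemInduced}
Let $\Gamma_B$ be the subgraph induced on $B\subseteq[n]$. If $M_{\Gamma,\lambda}$ is equivariantly formal, then $M_{\Gamma_B,\mu}$ is smooth and equivariantly formal for every $\mu\subseteq\lambda$ with $|\mu|=|B|$.
\end{lem}

\begin{lem}\label{lemForbidden}
If $\Gamma$ is a forbidden graph, then $M_{\Gamma,\lambda}$ is not equivariantly formal.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Relabelling the vertices of $\Gamma$ changes $M_{\Gamma,\lambda}$ by a diffeomorphism which preserves the set of diagonal matrices. So indifference graphs have diagonalizable type by Propositions~\ref{propToda} and~\ref{propSmale}. If $\Gamma$ is not an indifference graph, then Proposition~\ref{propRoberts} and Lemmata~\ref{lemInduced} and~\ref{lemForbidden} give
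\begin{equation}\label{eqExcess}
\beta(M_{\Gamma,\lambda})>n!.
\end{equation}
By Proposition~\ref{propSmale}, the flow required in Definition~\ref{defDiag} does not exist.
\end{proof}

\begin{rem}
The same proof works for cascades in place of flows. Indeed, the time-one map of a Morse--Smale gradient flow is a Morse--Smale cascade, and Morse inequalities hold for cascades~\cite{SmaleDDS}.

Since the Euler characteristic of $M_{\Gamma,\lambda}$ equals the number $n!$ of fixed points, \eqref{eqExcess} means that $H^{\mathrm{odd}}(M_{\Gamma,\lambda};\Qo)\neq0$. By universal coefficients, odd cohomology is then nonzero over $\Zo$ and over every field. This recovers the non-formality statement~\cite[Thm.~2]{AS}, which is given there for $\Zo$, $\Qo$, and $\Zt$.
\end{rem}

\section{The GKM module and the degrees of its generators}\label{secModule}

\subsection{From manifolds to modules}

\begin{proof}[Proof of Lemma~\ref{lemInduced}]
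Consider the subtorus $H=\{z\in T\mid z_i=1\text{ for }i\in B\}$. A matrix is fixed by $H$ exactly when its off-diagonal entries outside the block $B\times B$ vanish. There are $n!/|B|!$ ways to fill the diagonal outside this block with eigenvalues. Hence the closed submanifold $M_{\Gamma,\lambda}^H$ is a disjoint union of $n!/|B|!$ open and closed pieces of the form $M_{\Gamma_B,\mu}$, and every $\mu$ occurs. By Proposition~\ref{propTorus}, the total Betti number of each piece is at least $|B|!$, while the sum of these numbers is at most $\beta(M_{\Gamma,\lambda})=n!$. So each of them equals $|B|!$.
\end{proof}

\begin{con}\label{conModule}
Let $S=\Qo[t_1,\ldots,t_n]$, graded by $\deg t_i=1$. To an edge $e=\{i,j\}$ with $i<j$ we attach the transposition $s_e=(i\,j)\in\Sigma_n$ and the \emph{weight} $\alpha_e=t_i-t_j$. Let $V$ be a finite-dimensional representation of $\Sigma_n$ over $\Qo$, and put $V_e=(1-s_e)V$. For a set of edges $D$ consider the map of graded $S$-modules
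\[
\delta_D\colon V\otimes S\to\bigoplus_{e\in D}V_e\otimes S/(\alpha_e),\qquad
\varphi\mapsto\bigl((1-s_e)\varphi \bmod\alpha_e\bigr)_{e\in D}.
\]
Here $\Sigma_n$ acts on $V$ only, and does not permute the variables. We set
\[
K_D(V)=\Ker\delta_D,\qquad C_D(V)=\Coker\delta_D.
\]
Both modules are additive in $V$. For the left regular representation we obtain $K_E(\Qo[\Sigma_n])$, which we call the \emph{GKM module} of $\Gamma$.
\end{con}

The name comes from the following instance of the theorem of Goresky, Kottwitz, and MacPherson~\cite{GKM}, compare~\cite{ABCluster,AS}.

\begin{lem}\label{lemGKM}
If $X=M_{\Gamma,\lambda}$ is equivariantly formal, then the GKM module of $\Gamma$ is isomorphic to $H^*_T(X)$ with degrees halved. In particular, it is free.
\end{lem}

\begin{proof}
Label the fixed points by $A_\sigma=\diag(\lambda_{\sigma^{-1}(1)},\ldots,\lambda_{\sigma^{-1}(n)})$, $\sigma\in\Sigma_n$. This identifies $H_T^*(X^T)$ with $\Qo[\Sigma_n]\otimes S$. The weights of two distinct edges are linearly independent, so $X_1$ consists of the matrices with at most one nonzero entry above the diagonal. Thus $X_1$ is a union of $2$-spheres which meet only at fixed points. There is one sphere for each pair $\{A_\sigma,A_{s_e\sigma}\}$ with $e\in E$. These two points are its poles, and $T$ rotates it with the weight $\alpha_e$. The equator has equivariant cohomology $S/(\alpha_e)$. By the Mayer--Vietoris sequence, an element $\sum_\sigma\sigma\otimes\varphi_\sigma$ extends to $X_1$ if and only if $\varphi_\sigma\equiv\varphi_{s_e\sigma}\pmod{\alpha_e}$ for all $\sigma$ and all $e\in E$. These congruences define $\Ker\delta_E$. Now apply Proposition~\ref{propTorus}.
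\end{proof}

\subsection{Localization in codimension two}

By a \emph{flat} of $\Gamma$ we mean a set of edges of one of three kinds: two disjoint edges, the two edges of an induced path on three vertices, or the three edges of a triangle. Two distinct edges $e,e'$ belong to exactly one flat. It consists of all edges whose weights lie in the linear span of $\alpha_e$ and $\alpha_{e'}$. Forgetting the summands with $e\notin F$ defines a map $C_E(V)\to C_F(V)$ for each flat $F$. Together these give
\[
\rho\colon C_E(V)\to\bigoplus_{F\text{ a flat}}C_F(V).
\]

\begin{lem}\label{lemLocal}
The map $\rho$ becomes an isomorphism after localization at any prime ideal $\pp\subset S$ of height at most $2$.
\end{lem}

\begin{proof}
Put $E'=\{e\in E\mid\alpha_e\in\pp\}$. Localization kills $S/(\alpha_e)$ for $e\notin E'$, so $C_D(V)_\pp=C_{D\cap E'}(V)_\pp$ for every $D\subseteq E$. Also $C_D(V)=0$ when $|D|\leqslant1$, since $\delta_D$ is then surjective. Hence both sides vanish if $|E'|\leqslant1$. Otherwise $E'$ is a flat, because the linear forms in $\pp$ span a space of dimension at most $2$. Every other flat has at most one edge in $E'$, so both sides localize to $C_{E'}(V)_\pp$.
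\end{proof}

\subsection{The main inequality}

Let $n\geqslant4$. Suppose that $\Gamma$ has $m$ edges, $\nu$ unordered pairs of disjoint edges, and $\tau$ triangles. For a representation $V$, the space $V_e$ is the $(-1)$-eigenspace of $s_e$. Put
\[
r=\dim V,\qquad a=\dim V_{\{1,2\}},\qquad b=\dim\bigl(V_{\{1,2\}}\cap V_{\{3,4\}}\bigr).
\]
By conjugation, any other choice of distinct indices gives the same numbers.

\begin{prop}\label{propSums}
Assume that the restriction of $V$ to $\Sigma_3$ does not contain the sign representation. If $K_E(V)$ is free, then it has rank $r$, and the degrees $d_1,\ldots,d_r$ of a homogeneous basis satisfy
\[
\sum_i d_i=am,\qquad \sum_i\binom{d_i}{2}=b\nu+a\tau.
\]
Consequently,
\begin{equation}\label{eqMain}
(am)^2\leqslant r\,(am+2b\nu+2a\tau).
\end{equation}
\end{prop}

\begin{proof}
We first compute $C_F(V)$ for a flat $F$. It depends only on the action of the transpositions $s_e$, $e\in F$. Let $S_F=S/(\alpha_e\mid e\in F)$, a polynomial ring in $n-2$ variables.

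Suppose that $F=\{e,e'\}$ consists of disjoint edges. Split $V$ into lines invariant under the commuting involutions $s_e$ and $s_{e'}$. A line on which one of them acts trivially contributes nothing to the cokernel. Each of the other $b$ lines contributes the cokernel of the diagonal map $S\to S/(\alpha_e)\oplus S/(\alpha_{e'})$, which is $S_F$. Thus $C_F(V)\cong S_F^{\,b}$.

Suppose that $F$ is a path or a triangle, say on the vertices $1,2,3$. As a representation of $\Sigma_3$, the space $V$ is a sum of trivial representations and copies of the two-dimensional irreducible representation $W$. There are $a$ such copies, because $\dim W_e=1$. Trivial summands contribute nothing, so we may replace $W$ by the permutation representation $\Qo^3=W\oplus\Qo$. For this representation, $\delta_F$ is the map
\[
S^3\to\bigoplus_{\{i,j\}\in F}S/(t_i-t_j),\qquad
(\varphi_1,\varphi_2,\varphi_3)\mapsto(\varphi_i-\varphi_j).
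\]
Along a path the differences can be prescribed freely, so $C_F(V)=0$. Around a cyclically oriented triangle the only condition on the differences is that they sum to zero. Summation therefore identifies the cokernel with $S_F$, and $C_F(V)\cong S_F^{\,a}$.

It follows that the target of $\rho$ has the Hilbert series $(b\nu+a\tau)/(1-q)^{n-2}$. By Lemma~\ref{lemLocal}, the finitely generated graded modules $\Ker\rho$ and $\Coker\rho$ have Krull dimension at most $n-3$. So their Hilbert series have poles of order at most $n-3$ at $q=1$, see~\cite[Sect.~4.1]{BH}. The definition of $K_E(V)$ and $C_E(V)$ gives
\[
\Hilb(K_E(V),q)=\frac{r}{(1-q)^n}-\frac{am}{(1-q)^{n-1}}+\Hilb(C_E(V),q).
\]
Multiplying by $(1-q)^n$, we get
\[
\sum_iq^{d_i}=r+am\,(q-1)+(b\nu+a\tau)(q-1)^2+O\bigl((q-1)^3\bigr).
\]
The first three Taylor coefficients at $q=1$ give the rank and the two sums. Hence $\sum d_i^2=am+2b\nu+2a\tau$, and~\eqref{eqMain} is the Cauchy--Schwarz inequality $(\sum d_i)^2\leqslant r\sum d_i^2$.
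\end{proof}

\section{The Cycles, the Claw, the Net, and the Sun}\label{secFour}

Let $P_k$ be the permutation representation of $\Sigma_n$ on the $k$-element subsets of $[n]$. Every subset is fixed by some transposition in $\Sigma_3$, so $P_k$ does not contain the sign representation of $\Sigma_3$. For $P_k$, the numbers $a$ and $b$ count the free orbits of the groups $\langle(1\,2)\rangle$ and $\langle(1\,2),(3\,4)\rangle$ on these subsets. They equal $\binom{n-2}{k-1}$ and $\binom{n-4}{k-2}$ respectively.

For $1\leqslant k\leqslant n/2$, Young's rule gives $P_k\cong P_{k-1}\oplus V^{(n-k,k)}$, where $V^{(n-k,k)}$ is the irreducible rational representation with the Young diagram $(n-k,k)$, see~\cite[Ch.~2]{Sagan}. So Proposition~\ref{propSums} applies to $V^{(n-k,k)}$, with
\[
r=\binom nk-\binom n{k-1},\qquad
a=\binom{n-2}{k-1}-\binom{n-2}{k-2},\qquad
b=\binom{n-4}{k-2}-\binom{n-4}{k-3}.
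\]
A binomial coefficient with a negative lower index is zero.

\begin{prop}\label{propNotFree}
The GKM module of a forbidden graph is not free.
\end{prop}

\begin{proof}
Assume that it is free. Every irreducible representation $V$ is a direct summand of $\Qo[\Sigma_n]$, so $K_E(V)$ is a graded direct summand of the GKM module. A finitely generated graded projective $S$-module has a homogeneous basis. Hence~\eqref{eqMain} holds for all $V^{(n-k,k)}$. The following table shows that it fails for each forbidden graph.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$\Gamma$ & $(m,\nu,\tau)$ & $V$ & $(r,a,b)$ & $(am)^2$ & $r(am+2b\nu+2a\tau)$\\
\hline\hline
$\Cy_n$ & $\bigl(n,\frac{n(n-3)}2,0\bigr)$ & $V^{(n-1,1)}$ & $(n-1,1,0)$ & $n^2$ & $n^2-n$\\
$\St_3$ & $(3,0,0)$ & $V^{(2,2)}$ & $(2,1,1)$ & $9$ & $6$\\
$\Net$ & $(6,6,1)$ & $V^{(3,3)}$ & $(5,2,1)$ & $144$ & $140$\\
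$\Sunn$ & $(9,15,4)$ & $V^{(3,3)}$ & $(5,2,1)$ & $324$ & $320$\\
\hline
\end{tabular}
\end{center}
Here $\nu=\binom m2-\sum_v\binom{\deg v}{2}$. The net has three vertices of degree $3$ and three of degree~$1$, so $\nu=15-9$. The sun has three vertices of degree $4$ and three of degree $2$, so $\nu=36-21$.
\end{proof}

Lemma~\ref{lemForbidden} follows from Lemma~\ref{lemGKM} and Proposition~\ref{propNotFree}. This completes the proof of Theorem~\ref{thmMain}.

\section{Real symmetric matrices}\label{secReal}

Let $M^{\Ro}_{\Gamma,\lambda}$ be the set of real matrices in $M_{\Gamma,\lambda}$, where $\lambda$ is now generic for the space of real matrices in $M_\Gamma$. The group $T_\Ro=\{\pm1\}^n$ acts on this manifold by conjugation.

\begin{thm}[Ayzenberg--Sorokin~\cite{AS}]\label{thmReal}
The following conditions are equivalent.
\begin{enumerate}
\item $M^{\Ro}_{\Gamma,\lambda}$ carries a Morse--Smale flow (or cascade) whose periodic trajectories are precisely the diagonal matrices.
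\item The action of $T_\Ro$ is equivariantly formal, that is, $\dim H^*(M^{\Ro}_{\Gamma,\lambda};\Zt)=n!$.
\item $\Gamma$ is an indifference graph.
\end{enumerate}
\end{thm}

Construction~\ref{conModule} makes sense for $V=R[\Sigma_n]$ and $S=R[t_1,\ldots,t_n]$, where $R$ is $\Zo$, $\Qo$, or $\Zt$. We denote the resulting objects by $\delta_D^R$, $K_D^R$, $C_D^R$, and $\rho^R$. The module $V_e$ has a basis of elements $\sigma-s_e\sigma$, one for each pair $\{\sigma,s_e\sigma\}$. So in each degree the three maps $\delta_D^R$ are given by the same integer matrix. In particular, $C_D^\Zt=C_D^\Zo/2C_D^\Zo$ and $K_D^\Qo=K_D^\Zo\otimes\Qo$.

Proposition~\ref{propTorus} holds for the groups $\{\pm1\}^k$ with coefficients in $\Zt$, where $X_1$ is the union of the orbits with at most two points. See the same references, and also~\cite[Thm.~1.1]{AFP}. The following statements therefore carry over with their proofs.
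\begin{itemize}
\item Proposition~\ref{propToda} and Lemma~\ref{lemInduced} hold for $M^{\Ro}_{\Gamma,\lambda}$.
\item Lemma~\ref{lemGKM} holds with circles in place of spheres and with no halving of degrees. If $M^{\Ro}_{\Gamma,\lambda}$ is equivariantly formal, then $K_E^\Zt\cong H^*_{T_\Ro}(M^{\Ro}_{\Gamma,\lambda};\Zt)$ is free.
\item Lemma~\ref{lemLocal} holds for $\rho^\Zt$. Indeed, the weights stay pairwise independent modulo $2$, and the description of flats by linear spans remains valid.
\end{itemize}
The splitting into irreducible representations is not available over $\Zt$. The next lemma lets us return to $\Qo$.

\begin{lem}\label{lemLift}
If $K_E^\Zt$ is free, then $K_E^\Qo$ is free.
\end{lem}

\begin{proof}
\emph{Step 1: for a flat $F$, the group $C_F^\Zo$ has no $2$-torsion.} The graph $([n],F)$ is isomorphic to some $\Gamma(h)$. Choose a spectrum $\mu$ which is generic for $\Gamma(h)$ in both the Hermitian and the real sense. On each of the two manifolds, the Morse function $f$ has $n!$ critical points and the total Betti number is at least $n!$. So the Betti numbers count the critical points of each index. By~\eqref{eqHessian}, the Hermitian indices are twice the real ones. Thus
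\[
\dim H^{2j}(M_{\Gamma(h),\mu};\Qo)=\dim H^j(M^{\Ro}_{\Gamma(h),\mu};\Zt),
\]
and $K_F^\Qo$ and $K_F^\Zt$ have equal Hilbert series by Lemma~\ref{lemGKM} and Proposition~\ref{propTorus}(1). In each degree the matrix $\delta_F^\Zo$ therefore has the same rank over $\Qo$ and over $\Zt$. This means that its nonzero invariant factors are odd.

\emph{Step 2: the map $\rho^\Zt$ is injective.} The target of $\delta_E^\Zt$ has projective dimension at most~$1$. So does its image, since the kernel is free. Hence $C=C_E^\Zt$ has projective dimension at most $2$. If $\pp$ is an associated prime of $C$, then $C_\pp$ has depth zero, and the Auslander--Buchsbaum formula~\cite[Thm.~1.3.3]{BH} gives $\operatorname{ht}\pp=\operatorname{pd}C_\pp\leqslant2$. By Lemma~\ref{lemLocal}, the submodule $\Ker\rho^\Zt\subseteq C$ vanishes at every such prime. It thus has no associated primes, so it is zero.

\emph{Step 3: lifting a basis.} Let $u\in C_E^\Zo$ be a homogeneous element whose order is a power of $2$. Step~1 gives $\rho^\Zo(u)=0$, and then Step~2 gives $u\in2C_E^\Zo$. So in each degree the $2$-primary torsion subgroup of $C_E^\Zo$ is finite and $2$-divisible, hence trivial. The Smith normal form of $\delta_E^\Zo$ now shows that $K_E^\Zt=K_E^\Zo/2K_E^\Zo$.

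Lift a homogeneous basis of $K_E^\Zt$ to $K_E^\Zo$. This defines a map from a free graded $\Zo[t_1,\ldots,t_n]$-module to $K_E^\Zo$. In each degree it is a map of finitely generated free abelian groups which is bijective modulo $2$. Its matrix is therefore square with odd determinant, so it is bijective over $\Qo$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReal}]
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) follow from Propositions~\ref{propToda}, \ref{propSmale}, and~\ref{propTorus}, as in the Hermitian case. Suppose that (2) holds and (3) fails. By Proposition~\ref{propRoberts} and Lemma~\ref{lemInduced}, we may assume that $\Gamma$ is forbidden. Then $K_E^\Zt$ is free by Lemma~\ref{lemGKM}, and $K_E^\Qo$ is free by Lemma~\ref{lemLift}. This contradicts Proposition~\ref{propNotFree}.
\end{proof}

\end{document}
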